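# Entangled linear orders at successors of countably closed cardinals, in ZFC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that for every infinite σ there are arbitrarily large cardinals μ with $\mu^\sigma=\mu$ that admit a σ-entangled linear order of cardinality $\mu^+$. The cardinals are explicit. This answers a question of Shelah and solves Monk's problem on incomparability in ultraproducts of Boolean algebras. We also show that CH implies the existence of an entangled linear order of cardinality $\aleph_2$.

## 1. Known and new results

A linear order $I$ is **σ-entangled** if the following holds. Whenever $n<\sigma$ is an ordinal, $u\subseteq n$, and $t^\eta_\zeta\in I$ (for $\eta<n$, $\zeta<|I|$) are pairwise distinct, there are $\zeta'<\zeta$ such that
$$t^\eta_{\zeta'}<t^\eta_\zeta\iff\eta\in u\qquad(\eta<n).$$
"Entangled" means $\aleph_0$-entangled. For a Boolean algebra $B$, $\operatorname{inc}(B)$ is the supremum of the sizes of its sets of pairwise incomparable elements.

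**Previous results.** Bonnet–Shelah [BS] and Todorcevic [T1] constructed entangled orders of size $\operatorname{cf}(2^{\aleph_0})$. The main theorem of Shelah [S1, §3] gives, for each σ, a proper class of λ with a σ-entangled order of size $\lambda^+$. It does not guarantee $\lambda^\sigma=\lambda$, or even $\lambda^{\aleph_0}=\lambda$. Shelah raises this problem in [S1] and again in [S2, Question 5.12]:

> Is there an entangled linear order of cardinality $\lambda^+$, where $\lambda=\lambda^{\aleph_0}$?

The motivation is Monk's problem of finding, in ZFC, an ultraproduct whose incomparability exceeds the ultraproduct of the incomparabilities; see [S1] and [M, Problem 59].

Positive answers were known under additional hypotheses. For example, Shafir–Shelah [SS, Theorem 2.13] obtain a λ-entangled order of size $\lambda^+$ from $\lambda=\lambda^{<\lambda}>\beth_\omega$ and $2^\lambda=\lambda^+$. The consistency of the opposite ultraproduct inequality is due to Shelah–Spinas [SSp]. To my knowledge, both ZFC questions have remained open.

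**New results.** All are theorems of ZFC.

**Theorem A.** Let μ be singular of uncountable cofinality. Suppose that for some cardinal $\theta<\mu$:

- (a) $\nu^\theta<\mu$ for all $\nu<\mu$;
- (b) some nonempty final segment of μ contains at most θ cardinals.

Then there is a $\operatorname{cf}(\mu)$-entangled linear order of cardinality $\mu^+$.

This applies to every strong limit $\mu<\aleph_\mu$ of uncountable cofinality, whatever the value of $2^\mu$. For these μ the degree of entangledness is optimal. Indeed, by [SS, Corollary 2.6], a $\operatorname{cf}(\mu)^+$-entangled order of size $\mu^+$ would have density $d$ with $d^{\operatorname{cf}\mu}\le\mu$. Then $d<\mu$, so its size would be at most $2^d<\mu$.

**Corollary B.** Let σ be regular and uncountable, and let χ be infinite with $\chi^{\aleph_\sigma}=\chi$. Put $\mu=\chi^{+\aleph_\sigma}$. Then $\mu^{<\sigma}=\mu$, and there is a σ-entangled linear order of cardinality $\mu^+$.

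Applying this with $\sigma^+$ in place of σ gives the statement in the abstract.

**Theorem C.** For every infinite ν there are arbitrarily large $\mu=\mu^\nu$ and interval algebras $B$ such that, for every nonprincipal ultrafilter $D$ on ν,
$$|\operatorname{inc}(B)^\nu/D|\le\mu<\operatorname{inc}(B^\nu/D).$$

Assuming $2^\theta=\theta^+$, Shelah [S1, §2] adds a θ-entangled order of size $\theta^{++}$ by forcing. An independent argument shows that the forcing is unnecessary.

**Theorem D.** If θ is infinite and $2^\theta=\theta^+$, there is a θ-entangled linear order of cardinality $\theta^{++}$.

As in [S1], our orders are lexicographic with varying orientations. In Theorem A each coordinate is a small *labelled set*, and the orientation depends on the label preceding the first difference. A dichotomy for a club-guessing ideal makes μ different labels available.

## 2. Preliminaries from pcf theory

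Through Section 6, let μ and θ be as in Theorem A, and let $\sigma=\operatorname{cf}\mu\le\theta$. Fix an infinite $\chi<\mu$ such that $\chi^\theta=\chi$ and the set $R$ of regular cardinals in $(\chi,\mu)$ has size at most θ. Every limit cardinal in $(\chi,\mu]$ has cofinality at most θ, so all members of $R$ are successors. "Dominating" means cofinal under pointwise comparison.

We use the following theorems of Shelah [S3]; see also [AM, BM]. Here $A,A'$ are sets of at most θ regular cardinals above χ.

- **(P1)** $\prod A$ has a dominating family of size $\max\operatorname{pcf}A$. Every member of $\operatorname{pcf}A$ equals $\max\operatorname{pcf}A'$ for some $A'\subseteq A$.
- **(P2)** If $A'\subseteq\operatorname{pcf}A$, then $\operatorname{pcf}A'\subseteq\operatorname{pcf}A$.
- **(P3)** Let $A$ be an interval of regular cardinals without a maximum. Then $\operatorname{pcf}A$ is an interval of regular cardinals, contains $(\sup A)^+$, and has size less than $|A|^{+4}$. If $(\min A)^{|A|}<\sup A$, then $\max\operatorname{pcf}A=|\prod A|$.

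**Lemma 2.1.** If $\chi<\kappa<\mu$ and $\kappa^\theta>\kappa$, there is a limit cardinal $\nu\in(\chi,\kappa]$ with $\kappa^\theta\le\max\operatorname{pcf}(R\cap\nu)$. This does not require hypothesis (a).

*Proof.* Let ν be least with $\nu^\theta>\kappa$. Then $\chi<\nu\le\kappa$, and $\nu_0^\theta<\nu$ for all $\nu_0<\nu$. By Hausdorff's formula ν is a limit cardinal, so $\operatorname{cf}\nu\le\theta$. Hence
$$\kappa^\theta=\nu^\theta=\nu^{\operatorname{cf}\nu}\le\Big|\prod(R\cap\nu)\Big|.$$
Since $(\chi^+)^\theta=\chi^+<\nu$, (P3) applies. ∎

*Proof of Corollary B from Theorem A.* Put $\theta=\aleph_\sigma$. Then $\operatorname{cf}\mu=\sigma$, and (b) holds. For a limit cardinal $\nu\in(\chi,\mu)$ we have $|R\cap\nu|^{+4}<\theta$. By (P3), $\max\operatorname{pcf}(R\cap\nu)<\mu$. Lemma 2.1 now gives (a), which also implies $\mu^{<\sigma}=\mu$. ∎

**Lemma 2.2.** There is an increasing sequence $\langle\kappa_i:i<\sigma\rangle$ in $R$, cofinal in μ, such that $\kappa_i^\theta=\kappa_i$ and $\prod_i\kappa_i^+$ has a dominating family of size at most $\mu^+$.

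*Proof.* Let $A=\{\kappa^+:\chi\le\kappa<\mu,\ \kappa^\theta=\kappa\}$. If $\kappa^+\in R\setminus A$, then Lemma 2.1 and (P3) give $\nu\le\kappa$ with $\kappa^+\in\operatorname{pcf}(R\cap\nu)$. By induction and (P2), $R\subseteq\operatorname{pcf}A$. Therefore $\mu^+\in\operatorname{pcf}R\subseteq\operatorname{pcf}A$.

Choose $A'\subseteq A$ with $\max\operatorname{pcf}A'=\mu^+$. By (a), $A'$ is unbounded in μ. Take an increasing cofinal sequence $\langle\kappa_i^+:i<\sigma\rangle$ in $A'\setminus\{\chi^+\}$ and apply (P1). Each $\kappa_i$ has cofinality greater than θ, hence is regular. ∎

Fix these $\kappa_i$, put $\lambda_i=\kappa_i^+$, and fix such a dominating family $\mathcal G\subseteq\prod_i\lambda_i$.

## 3. A club-guessing dichotomy

A *club sequence* is a sequence $E=\langle E_i:i<\sigma\rangle$ with $E_i$ club in $\lambda_i$. For each limit ordinal $\beta<\mu$ fix an increasing cofinal map $\pi_\beta:\operatorname{cf}\beta\to\beta$.

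A *profile* consists of an unbounded $K\subseteq\sigma$ and cardinals $\rho_i<\tau_i\le\kappa_i$ in $R$, for $i\in K$, such that $\langle\rho_i\rangle$ is increasing and cofinal in μ. There are at most $2^\theta\le\chi$ profiles. A family $\mathcal H\subseteq\prod_i\lambda_i$ *guesses* the profile if $|\mathcal H|\le\mu^+$ and, for every club sequence $E$, some $h\in\mathcal H$ satisfies
$$h(i)\in E_i\quad\text{and}\quad\operatorname{cf}h(i)=\tau_i\qquad(i\in K).$$

We repeatedly use the following observation.

**Stabilization.** Suppose each member of a $\chi^+$-directed set of challenges is met by one of at most χ candidates, and meeting a challenge implies meeting all weaker ones. Then one candidate meets every challenge. Otherwise, choose an unmet challenge for each candidate and take a common strengthening. Club sequences are $\chi^+$-directed under coordinatewise reverse inclusion.

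The next lemma adapts Shelah's club-guessing method [S3, Chapter III] to products.

**Lemma 3.1.** Some profile is guessed by some family.

*Proof.* It suffices to find $\mathcal H$ of size at most $\mu^+$ such that, for every $E$, some $h\in\mathcal H$ satisfies
$$\sup\{\operatorname{cf}h(i):h(i)\in E_i\}=\mu.\tag{1}$$
Indeed, such an $h$ meets $E$ along some profile, and stabilization gives one profile for all $E$.

Suppose there is no such family. We define club sequences $E^\zeta$ for $\zeta<\sigma^+$. Given $g\in\mathcal G$ and $j<i<\sigma$, let $H^\zeta_{g,j}(i)$ be the least subset of $\lambda_i$ that

- contains $g(i)$;
- is closed under $\beta\mapsto\sup(E^\eta_i\cap\beta)$ for each $\eta<\zeta$;
- includes $\operatorname{ran}\pi_\beta$ for each of its limit members β with $\operatorname{cf}\beta\le\kappa_j$.

This set has size at most $\kappa_j$. Let $\mathcal H^\zeta$ consist of all $h$ such that, for some $g$ and $j$, we have $h(i)\in H^\zeta_{g,j}(i)$ for $i>j$ and $h(i)=0$ otherwise. Since $\kappa_j^\sigma=\kappa_j$, we have $|\mathcal H^\zeta|\le\mu^+$. Choose $E^\zeta$ for which no member of $\mathcal H^\zeta$ satisfies (1).

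Now choose $e(i)\in\bigcap_\zeta E^\zeta_i$ of cofinality $\kappa_i$, and choose $g\in\mathcal G$ above $e$. Put
$$\beta^\zeta_j(i)=\min\big(H^\zeta_{g,j}(i)\setminus e(i)\big).$$
These ordinals are nonincreasing in ζ. There are only σ pairs $(j,i)$, so for some ζ we have $\beta^\zeta_j(i)=\beta^{\zeta+1}_j(i)$ for all $j<i$. Call this value $\beta_j(i)$.

Either $\beta_j(i)=e(i)$, or $\beta_j(i)=\sup(E^\zeta_i\cap\beta_j(i))$ by the second closure condition. In both cases $\beta_j(i)\in E^\zeta_i$. By the choice of $E^\zeta$, for each $j$ there is $j'>j$ with $\operatorname{cf}\beta_j(i)\le\kappa_{j'}$ for all $i>j$.

For $i>j'$ this forces $\beta_j(i)>e(i)$. The third closure condition then gives $\beta_{j'}(i)<\beta_j(i)$. Iterate $j\mapsto j'$ countably many times. Since $\sigma>\omega$, some $i$ lies above all the iterates. This yields an infinite descending sequence of ordinals. ∎

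**Proposition 3.2.** There is a profile, guessed by a family $\mathcal H$, for which one of the following holds.

**(I)** There are maps $\ell_i:\lambda_i\to\mu$ such that, for every club sequence $E$ and every $\varepsilon<\mu$, some $h\in\mathcal H$ satisfies
$$h(i)\in E_i,\qquad\operatorname{cf}h(i)=\tau_i,\qquad\ell_i(h(i))=\varepsilon$$
for unboundedly many $i\in K$.

**(II)** $\prod_{i\in K}\tau_i$ has a dominating family of size at most $\mu^+$.

Steps 1–3 below adapt the least-function argument of Kanamori, Ketonen and Shelah, as presented by Eisworth [E, §§2–3].

*Proof.* Start with the profile and family from Lemma 3.1. Put
$$P=\{(i,\beta):i\in K,\ \beta<\lambda_i,\ \operatorname{cf}\beta=\tau_i\}.$$
Call $Z\subseteq P$ *null* if there is a club sequence $E$ such that, for each $h\in\mathcal H$, the set
$$\{i:(i,h(i))\in Z,\ h(i)\in E_i\}$$
is bounded in σ. Otherwise call $Z$ *positive*.

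The null sets form a proper ideal containing all sets on which $i$ is bounded. Fewer than μ null sets have a common witness, obtained by intersecting their witnesses at all large coordinates. Consequently, for $\Theta'\in R$, an increasing union of $\Theta'$ null sets is null: the at most σ points $(i,h(i))$ in the union all lie in one term.

Suppose every positive set can be split into ν positive sets for every infinite $\nu<\mu$. Split $P$ into σ positive sets, and split the $j$-th into $\kappa_j$ positive sets. The resulting μ pieces give (I).

Otherwise fix a positive $Y$ and $\Theta\in R$ such that $Y$ has no Θ pairwise disjoint positive subsets. Below, $p=(i,\beta)$ ranges over $Y$, "a.e." means outside a null set, and $\Theta'$ ranges over $R\setminus\Theta$.

*Step 1. Given positive sets $Z_\xi\subseteq Y$ for $\xi<\Theta'$, some point lies in $\Theta'$ of them.*

Otherwise $m(p)=\sup\{\xi:p\in Z_\xi\}$ is always less than $\Theta'$. Each set $\{m\ge\xi\}$ is positive. By the property of increasing unions, $\{\xi\le m<\xi'\}$ is positive for some $\xi'<\Theta'$. This produces $\Theta'$ disjoint positive sets, a contradiction.

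Call an ordinal-valued function $F$ on $Y$ *large* if, for each $g\in\prod_i\lambda_i$, we have $F(p)>g(i)$ a.e. The function $(i,\beta)\mapsto\beta$ is large. Given sets $S(p)\subseteq\lambda_i$, put
$$S^g(p)=\min\big((S(p)\cup\{\lambda_i\})\setminus g(i)\big).$$

*Step 2. If $|S(p)|<\Theta'$ for all $p$, there is $g$ such that $S^{g'}=S^g$ a.e. whenever $g'\ge g$ at all large coordinates. In particular, this $S^g$ is large.*

Otherwise build $g_\xi$ for $\xi<\Theta'$, nondecreasing in ξ at every coordinate with $\lambda_i>\Theta'$, such that each set
$$\{p:\lambda_i>\Theta',\ S^{g_\xi}(p)<S^{g_{\xi+1}}(p)\}$$
is positive. A point supplied by Step 1 then has $|S(p)|\ge\Theta'$.

*Step 3. There is a large $F$ such that $F\le F'$ a.e. for every large $F'$.*

Suppose not. We choose large functions $F_\xi$ for $\xi<\Theta$. Let $S_\xi(p)=\{F_\eta(p):\eta<\xi\}$, take $g_\xi$ from Step 2, and choose a large $F_\xi$ with $F_\xi<S_\xi^{g_\xi}$ on a positive set.

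Let $g$ dominate all the $g_\xi$ at large coordinates. For each $p$, the value $S_\xi^g(p)$ is nonincreasing in ξ. For each ξ, we have $S_{\xi+1}^g\le F_\xi<S_\xi^g$ on a positive set. Step 1 gives an infinite descending sequence, a contradiction.

Fix $F$ as in Step 3. After changing it on a null set, $F(i,\beta)\le\beta$ everywhere.

*Step 4. For every $E$, $F(p)$ is a limit point of $E_i$ a.e. For every $\Theta'$, $\operatorname{cf}F(p)\ge\Theta'$ a.e.*

The function $\sup(E_i\cap F(p))$ is large, so it equals $F$ a.e. For the second assertion, let $S(p)=\operatorname{ran}\pi_{F(p)}$ when $F(p)$ is a limit of cofinality less than $\Theta'$, and let $S(p)=\emptyset$ otherwise. Some $S^g$ is large. It is below $F$ at almost every point of the first kind, so those points form a null set.

*Step 5. Alternative (II) holds for a new profile.*

For $h\in\mathcal H$, put $h^*(i)=F(i,h(i))$ when $(i,h(i))\in Y$, and $h^*(i)=0$ otherwise. For $g\in\mathcal G$, let $x_{h,g}(i)$ be the least $x$ with $\pi_{h^*(i)}(x)\ge g(i)$, or $0$ if this is undefined.

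Consider a challenge $(E,t)$, where $E$ is a club sequence and $t(i,\tau)<\tau$ for $i<\sigma$ and $\tau\in R$. The function
$$r(p)=\pi_{F(p)}\big(t(i,\operatorname{cf}F(p))\big)$$
is defined and below $F$ a.e., so it is not large. Hence there are $g\in\mathcal G$ and a positive set $Z$ on which
$$r(p)<g(i)<F(p)\in E_i.$$

Let $E^*$ be a common witness for the null sets $\{p:\operatorname{cf}F(p)<\kappa_j\}$, $j<\sigma$. Since $Z$ is positive, some $h\in\mathcal H$ has $(i,h(i))\in Z$ and $h(i)\in E_i^*$ for unboundedly many $i$. Along these $i$, $\operatorname{cf}h^*(i)$ tends to μ. So for some profile $(K',\rho',\tau')$,
$$h^*(i)\in E_i,\qquad\operatorname{cf}h^*(i)=\tau_i',\qquad t(i,\tau_i')<x_{h,g}(i)<\tau_i'\qquad(i\in K').$$

The challenges are $\chi^+$-directed, by shrinking $E$ and increasing $t$. By stabilization, one profile works for all of them. It is guessed by $\{h^*:h\in\mathcal H\}$. The functions $x_{h,g}{\restriction}K'$ that lie in $\prod_{i\in K'}\tau_i'$ dominate that product. ∎

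## 4. Thin families and colourings

A family of subsets of $\kappa^+$, or of partial functions on $\kappa^+$, is *thin* if it has at most κ distinct restrictions to each $z<\kappa^+$. Part (1) below uses the idea of Shelah's partial-square construction [S4].

**Lemma 4.1.** Let $\kappa=\kappa_i$, $\lambda=\lambda_i$, and $\rho\in R\cap\kappa$.

1. $[\lambda]^{<\kappa}$ has a thin subfamily that is cofinal under inclusion.
2. So does $[\lambda]^{\le\rho}$.
3. There are cofinal sets $C_\beta\subseteq\beta$ of order type ρ, for $\beta<\lambda$ of cofinality ρ, that form a thin family.

*Proof.* (1) Fix bijections $b_\xi:\kappa\to\xi$ for $\kappa\le\xi<\lambda$. Let $\mathcal T$ consist of the sets $X\in[\lambda]^{<\kappa}$ such that

- $X\cap\kappa$ is an ordinal ν;
- $X\cap\xi=b_\xi[\nu]$ for all $\xi\in X\setminus\kappa$;
- $X$ is closed under countable suprema.

Since κ is regular and greater than $\omega_1$, closing off in $\omega_1$ steps shows that $\mathcal T$ is cofinal.

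Given $z<\lambda$, put $m=\sup(X\cap z)$. If $m<\kappa$, then $X\cap z$ is an ordinal. If $m\ge\kappa$ and $m\in X$, then $X\cap m=b_m[\nu]$. In the remaining case $m>\kappa$ has uncountable cofinality. Any two members of $\mathcal T$ that are unbounded in $m$ then have unboundedly many common points below $m$. If they have the same ν, they therefore agree below $m$. In all cases there are at most κ possibilities for $X\cap z$.

(2) By induction on cardinals $\nu\in[\rho,\kappa]$, the set $[\nu]^{\le\rho}$ has a cofinal family of size at most $\nu^\theta$. At a successor step, every set of size at most ρ is bounded. At a limit step, $\operatorname{cf}\nu\le\theta\le\rho$, so we take unions of θ sets from earlier families.

Thus $[\kappa]^{\le\rho}$ has a cofinal family $\mathcal C$ of size at most κ. For $X\in\mathcal T$ and $c\subseteq\kappa$, let $X[c]$ consist of the elements of $X$ whose positions in its increasing enumeration belong to $c$. The family $\{X[c]:X\in\mathcal T,\ c\in\mathcal C\}$ is cofinal. It is thin because $X[c]\cap z$ is determined by $X\cap z$ and $c$.

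(3) Choose $X\in\mathcal T$ unbounded in β. Put $o=\operatorname{otp}(X\cap\beta)<\kappa$ and $C_\beta=X[\operatorname{ran}\pi_o]$. Then $C_\beta\cap z$ is determined by $X\cap z$ and $o$. ∎

We use the following case of the colouring theorem of Shelah [S5] and Rinot [R]. Suppose σ is regular and $\tau>\sigma^+$ is the successor of a regular cardinal. Then there is $c_\tau:[\tau]^2\to\tau$ such that, for every $\varepsilon<\tau$, every family of τ pairwise disjoint members of $[\tau]^{<\sigma}$ contains $a,a'$ with $\sup a<\min a'$ and $c_\tau[a\times a']=\{\varepsilon\}$.

**Lemma 4.2.** Let $\rho<\tau$ belong to $R$. There are at most θ triples $(\tau',\varphi,c)$, with
$$\tau'\in R\cap(\rho,\tau],\qquad\varphi:\tau\to\tau',\qquad c:\tau'\times\tau\to\tau',$$
such that for every unbounded $B\subseteq\tau$ and all sufficiently large $x<\tau$, one of the triples satisfies:

(∗) For every $\varepsilon<\rho$ and every $b\subseteq\tau'\setminus\varphi(x)$ of size less than σ, unboundedly many $y\in B$ satisfy $c(\xi,y)=\varepsilon$ for all $\xi\in b$.

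*Proof.* If τ is the successor of a regular cardinal, use $(\tau,\mathrm{id},c_\tau)$, with $c_\tau$ extended arbitrarily to the diagonal. Suppose (∗) fails for arbitrarily large $x$. One $\varepsilon<\rho$ accounts for arbitrarily large failures. We can then choose τ successive blocks $b_\zeta\cup\{y_\zeta\}$, with $y_\zeta\in B$, such that no $y\in B\setminus y_\zeta$ works for $b_\zeta$ and ε. This contradicts the choice of $c_\tau$.

Now let $\tau=\nu^+$ with ν singular. Let $A$ be the set of successors of regular cardinals in $(\rho,\nu)$. Induction using (P2) and (P3) puts every regular cardinal of $(\rho,\tau]$ in $\operatorname{pcf}A$. Choose an ultrafilter $D$ on $A$ and an increasing cofinal sequence $\langle s_y:y<\tau\rangle$ in $\prod A/D$. For each $\tau'\in A$ use
$$\varphi(y)=s_y(\tau'),\qquad c(\xi,y)=c_{\tau'}(\xi,s_y(\tau')).$$

Given $B$, remove an initial segment so that, for each $\tau'$, every value of $y\mapsto s_y(\tau')$ on $B$ is attained unboundedly often. This is possible because there are only ν pairs consisting of a coordinate and a value.

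For $D$-almost all $\tau'$, the set $\{s_y(\tau'):y\in B\}$ is unbounded in $\tau'$. The first paragraph supplies a threshold $t(\tau')<\tau'$ for this set. For all large $x$, we have $s_x(\tau')\ge t(\tau')$ at one of these coordinates. Its triple satisfies (∗). ∎

## 5. Labelled sets

A *labelled set of level $i$* is a partial function $w$ from $\lambda_i$ to μ with $|w|<\kappa_i$. Write
$$w[e]=w(\min(\operatorname{dom}w\setminus e))$$
when this is defined.

**Proposition 5.1.** There are labelled sets $w_{\alpha,i}$ of level $i$, for $\alpha<\mu^+$ and $i<\sigma$, such that:

1. For each $i$, the family $\{w_{\alpha,i}:\alpha<\mu^+\}$ is thin.
2. For every club sequence $E$ and every $\varepsilon<\mu$, there is $\delta<\mu^+$ with the following property. If $a\subseteq(\delta,\mu^+)$ and $|a|<\sigma$, then for unboundedly many $i$ there is $e\in E_i$ of cofinality $\kappa_i$ with $w_{\alpha,i}[e]=\varepsilon$ for all $\alpha\in a$.

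*Proof.* Take the profile and family $\mathcal H$ from Proposition 3.2. In alternative (II), fix a dominating family $\mathcal X$ of size at most $\mu^+$. In that alternative we may also shrink $K$ so that either $\tau_i=\kappa_i$ throughout $K$, or $\tau_i<\kappa_i$ throughout $K$. Put $w_{\alpha,i}=\emptyset$ for $i\notin K$.

For each α fix an injection $\alpha\to\mu$, and let $G_i(\alpha)$ be the preimage of $\rho_i$. Then $|G_i(\alpha)|\le\rho_i$. If $a\subseteq(\delta,\mu^+)$ and $|a|<\sigma$, then
$$\delta\in G_i(\alpha)\text{ for all }\alpha\in a,\quad\text{for all sufficiently large }i\in K.\tag{2}$$
For a club sequence $E$, let $E'_i$ be the club of limit points of $\{e\in E_i:\operatorname{cf}e=\kappa_i\}$.

**Case 1: alternative (I).** Enumerate $\mathcal H$ as $\{h_\delta:\delta<\mu^+\}$. From the thin family of Lemma 4.1(2) for $\rho_i$, choose
$$H_{\alpha,i}\supseteq\{h_\delta(i):\delta\in G_i(\alpha)\}.$$
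Put $w_{\alpha,i}=\ell_i{\restriction}H_{\alpha,i}$. These form a thin family.

Given $E$ and ε, let $h_\delta$ witness (I) for $E'$ and ε. Given $a$, by (2) there are unboundedly many $i$ for which $\beta=h_\delta(i)$ belongs to $E'_i$ and to every $H_{\alpha,i}$ with $\alpha\in a$, has label ε, and has cofinality $\tau_i$.

Since $\tau_i>\rho_i\ge\sigma$, the set $\bigcup_{\alpha\in a}H_{\alpha,i}\cap\beta$ is bounded in β. Choose $e\in E_i\cap\beta$ of cofinality $\kappa_i$ above it. Then $w_{\alpha,i}[e]=\varepsilon$ for all $\alpha\in a$.

**Case 2: alternative (II), with $\tau_i=\kappa_i$.** Choose $\ell_i:\lambda_i\to\kappa_i$ so that each fibre contains stationarily many points of cofinality $\kappa_i$. Fix surjections $q_{i,\beta}:\kappa_i\to\beta+1$ for $\beta<\lambda_i$.

Enumerate $\mathcal G\times\mathcal X$ as $\{(g_\delta,x_\delta):\delta<\mu^+\}$. From the family of Lemma 4.1(1), choose
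$$H_{\alpha,i}\supseteq\bigcup_{\delta\in G_i(\alpha)}q_{i,g_\delta(i)}[x_\delta(i)].$$
The union has size less than $\kappa_i$, because $\rho_i<\kappa_i$ and $\kappa_i$ is regular. Again put $w_{\alpha,i}=\ell_i{\restriction}H_{\alpha,i}$.

Given $E$ and ε, choose $e(i)\in E_i$ of cofinality $\kappa_i$ and label ε for all large $i\in K$. By domination, first in $\mathcal G$ and then in $\mathcal X$, some δ satisfies $e(i)\in q_{i,g_\delta(i)}[x_\delta(i)]$ for all these $i$. Now (2) gives the conclusion.

**Case 3: alternative (II), with $\tau_i<\kappa_i$.** At level $i$, use the sets $C_\beta$ of Lemma 4.1(3) for cofinality $\tau_i$, and the triples of Lemma 4.2 for $\rho_i<\tau_i$.

Say that a choice of triples $\langle(\tau_i',\varphi_i,c_i):i\in K\rangle$ *meets $E$* if there are $h\in\mathcal H$ and $x\in\mathcal X$ such that, for every $i\in K$, we have $\operatorname{cf}h(i)=\tau_i$ and the $i$-th triple satisfies (∗) for $x(i)$ and
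$$B_i=\{\operatorname{otp}(C_{h(i)}\cap e):e\in E_i\cap h(i),\ \operatorname{cf}e=\kappa_i\}.$$

Every $E$ is met by some choice. To see this, take $h$ guessing $E'$, so that each $B_i$ is unbounded in $\tau_i$. Then take $x$ above the thresholds of Lemma 4.2. There are at most $\theta^\sigma\le\chi$ choices, so by stabilization we can fix one that meets every $E$.

Enumerate $\mathcal H\times\mathcal X$ as $\{(h_\delta,x_\delta):\delta<\mu^+\}$. Choose $H_{\alpha,i}$ as in Case 1, and put
$$p_{\alpha,i}=\sup\{\varphi_i(x_\delta(i)):\delta\in G_i(\alpha)\}<\tau_i'.$$
For each $\beta\in H_{\alpha,i}$ of cofinality $\tau_i$, put into $\operatorname{dom}w_{\alpha,i}$ those points of $C_\beta$ that exceed every member of $H_{\alpha,i}\cap\beta$. If such a point is the $y$-th point of $C_\beta$, give it the label $c_i(p_{\alpha,i},y)$. Different β use disjoint intervals, and $|w_{\alpha,i}|\le\tau_i<\kappa_i$.

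The restriction $w_{\alpha,i}{\restriction}z$ is determined by $p_{\alpha,i}$, by $H_{\alpha,i}\cap z$, and by $C_\beta\cap z$ for $\beta=\min(H_{\alpha,i}\setminus z)$. The last set is taken to be empty if β does not exist or has the wrong cofinality. Each of these three data has at most $\kappa_i$ possibilities, so the family is thin.

Given $E$ and ε, let $(h_\delta,x_\delta)$ witness that our choice meets $E$. Given $a$, take any $i\in K$ large enough that (2) holds and $\varepsilon<\rho_i$. Put $\beta=h_\delta(i)$, and apply (∗) to $b=\{p_{\alpha,i}:\alpha\in a\}$. We obtain $e\in E_i\cap\beta$ of cofinality $\kappa_i$, above the bounded set $\bigcup_{\alpha\in a}H_{\alpha,i}\cap\beta$, such that
$$w_{\alpha,i}[e]=c_i\big(p_{\alpha,i},\operatorname{otp}(C_\beta\cap e)\big)=\varepsilon\qquad(\alpha\in a).\qquad∎$$

## 6. Proofs of Theorems A and C

**Proposition 6.1.** Let $\nu<\mu$ be a cardinal, possibly $0$, and let $\sigma'\in\{\aleph_0,\sigma\}$. There are linear orders $<_\xi$ on $\mu^+$, for $\xi\le\nu$, such that:

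1. Their sum $\sum_{\xi\le\nu}(\mu^+,<_\xi)$ is $\sigma'$-entangled.
2. On each pair $\{\alpha,\beta\}$, the orders $<_\xi$ and $<_\nu$ agree for all but fewer than $\sigma'$ values of ξ.

*Proof.* Choose distinct $r_\alpha\in\prod_i\lambda_i$ for $\alpha<\mu^+$, and put $d_\alpha(i)=(w_{\alpha,i},r_\alpha(i))$. Call $d_\alpha{\restriction}i$ a *node of level $i$*. Each $w_{\alpha,j}$ has bounded domain, so by thinness $d_\alpha(j)$ has at most $\lambda_j$ possible values. Thus there are at most $\kappa_i^\theta=\kappa_i$ nodes of level $i$.

Enumerate as $(j_\varepsilon,U_\varepsilon)$, $\varepsilon<\mu$, all pairs $(j,U)$ in which $j<\sigma$ and $U$ is a set of fewer than $\sigma'$ pairs $(\xi,s)$, with $\xi\le\nu$ and $s$ a node of level $j$. For a node $s$, let $m_\xi(s,\varepsilon)=1$ if $s$ has level at least $j_\varepsilon$ and $(\xi,s{\restriction}j_\varepsilon)\in U_\varepsilon$. Let it be $0$ otherwise. Define
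$$o_\nu=m_\nu,\qquad o_\xi=m_\nu+m_\xi\pmod2\quad(\xi<\nu).$$
For fewer than $\sigma'$ distinct pairs $(\xi,s)$ of a common level, we can prescribe the values $o_\xi(s,\varepsilon)$ arbitrarily by choosing ε. The same values then hold at all extensions of these nodes.

**The orders.** Code a labelled set with domain $\beta_0<\beta_1<\cdots$ by the transfinite sequence
$$w(\beta_0),\ \beta_0,\ w(\beta_1),\ \beta_1,\ \ldots,$$
followed by an end marker $-1$ in a label position.

Given $\alpha\ne\beta$, let $i$ be the first difference of $d_\alpha$ and $d_\beta$, and let $s$ be their common node of level $i$. If $w_{\alpha,i}=w_{\beta,i}$, order α and β as $r_\alpha(i)$ and $r_\beta(i)$ are ordered. Otherwise inspect the first difference of the two codes.

- At a label position, the smaller entry comes first.
- At a point position immediately following the common label ε, the smaller entry comes first in $<_\xi$ exactly when $o_\xi(s,\varepsilon)=1$.

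This is a lexicographic order in which the ordering at each position depends only on the preceding entries. Hence it is linear. Assertion (2) follows from $|U_\varepsilon|<\sigma'$.

**Entangledness.** Let $(\xi^\eta_\zeta,\alpha^\eta_\zeta)$, for $\eta<n<\sigma'$ and $\zeta<\mu^+$, be distinct elements of the sum, and let $u\subseteq n$. Since $\mu^{<\sigma}=\mu$, we may thin out and fix $j<\sigma$ so that:

- $\xi^\eta_\zeta=\xi^\eta$ and $d_{\alpha^\eta_\zeta}{\restriction}j=s^\eta$ do not depend on ζ;
- distinct ordinals $\alpha^\eta_\zeta$ in one tuple have distinct nodes of level $j$.

The pairs $(\xi^\eta,s^\eta)$ are then distinct, and each map $\zeta\mapsto\alpha^\eta_\zeta$ is injective. Choose ε such that, for all nodes $s$ extending $s^\eta$,
$$o_{\xi^\eta}(s,\varepsilon)=1\iff\eta\in u.$$

For $z<\lambda_i$, call ζ *$(i,z)$-active* if $w_{\alpha^\eta_\zeta,i}[z]=\varepsilon$ for every η. Its *$(i,z)$-type* is
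$$\big\langle(d_{\alpha^\eta_\zeta}{\restriction}i,\ w_{\alpha^\eta_\zeta,i}{\restriction}z):\eta<n\big\rangle.$$
By thinness and $\kappa_i^\theta=\kappa_i$, there are at most $\kappa_i$ such types. Let $Z(i,z)$ contain one active index of each type realized by an active index.

Let $E_i$ be a club of ordinals $e<\lambda_i$ such that
$$\operatorname{dom}w_{\alpha^\eta_\zeta,i}\subseteq e\qquad\text{whenever }z<e,\ \zeta\in Z(i,z),\ \eta<n.$$
Take δ from Proposition 5.1 for $E$ and ε. The union of all the sets $Z(i,z)$ has size at most μ. Choose ζ above this union with $\alpha^\eta_\zeta>\delta$ for all η.

There are $i\ge j$ and $e\in E_i$ of cofinality $\kappa_i$ such that ζ is $(i,e)$-active. Choose $z<e$ above all the sets $\operatorname{dom}w_{\alpha^\eta_\zeta,i}\cap e$. Then ζ is also $(i,z)$-active. Take $\zeta'\in Z(i,z)$ of the same type. In particular $\zeta'<\zeta$.

Fix η. The ordinals $\alpha^\eta_{\zeta'}$ and $\alpha^\eta_\zeta$ have the same node of level $i$, and their labelled sets of level $i$ agree below $z$. The next label in both codes is ε. The next point is less than $e$ for $\zeta'$ and at least $e$ for ζ. Therefore
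$$\alpha^\eta_{\zeta'}<_{\xi^\eta}\alpha^\eta_\zeta\iff\eta\in u.\qquad∎$$

*Proof of Theorem A.* Apply Proposition 6.1 with $\nu=0$ and $\sigma'=\sigma$. ∎

*Proof of Theorem C.* Take μ as in Corollary B with $\sigma=\nu^+$. Apply Proposition 6.1 with $\sigma'=\aleph_0$, and let $B$ be the interval algebra of the sum.

The interval algebra of an entangled order of regular uncountable size λ has no λ pairwise incomparable elements [S1, §1]. Hence $\operatorname{inc}(B)\le\mu$, and $|\operatorname{inc}(B)^\nu/D|\le\mu^\nu=\mu$.

For $\alpha<\mu^+$ and $\xi<\nu$, let $b_\alpha(\xi)$ be the interval $[(\xi,\alpha),(\nu,\alpha))$. If $\alpha<_\nu\beta$, then for all but finitely many $\xi<\nu$,
$$(\xi,\alpha)<(\xi,\beta)<(\nu,\alpha)<(\nu,\beta).$$
For these ξ, the intervals $b_\alpha(\xi)$ and $b_\beta(\xi)$ are incomparable. So the $\mu^+$ elements $b_\alpha/D$ are pairwise incomparable whenever $D$ is nonprincipal. ∎

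## 7. Proof of Theorem D

In this section $\kappa=\theta^+=2^\theta$, $\lambda=\kappa^+$, and $S=\{\delta<\lambda:\operatorname{cf}\delta=\kappa\}$.

We use Todorcevic's walks along clubs of order type at most κ, and two standard facts [T2].

- If $\delta\in S$ and $\delta<\alpha<\lambda$, then for all sufficiently large $\xi<\delta$, the walk from α to ξ is the walk from α to δ followed by the walk from δ to ξ. We then say that it *factors through* δ.
- There is $\varrho:[\lambda]^2\to\kappa$ such that the sets $F_\nu(\alpha)=\{\alpha\}\cup\{\xi<\alpha:\varrho(\xi,\alpha)\le\nu\}$, for $\nu<\kappa$, have size at most θ and satisfy
$$\xi\in F_\nu(\alpha)\implies F_\nu(\xi)=F_\nu(\alpha)\cap(\xi+1).\tag{3}$$

The next lemma combines concatenation of walks, as in [S5], with a classical diagonalization from $2^\theta=\theta^+$.

**Lemma 7.1.** There is $c:[\lambda]^2\to\kappa$ with the following property. Let $\varepsilon<\kappa$, and let $a_\zeta\subseteq(\zeta,\lambda)$, for $\zeta<\lambda$, be nonempty sets of a fixed size less than θ. Then there is $\gamma<\lambda$ such that, for every $\delta<\lambda$, some $Z\subseteq\lambda\setminus\delta$ of size at most θ satisfies
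$$(\forall\xi\in(\gamma,\delta))\ (\exists\zeta\in Z)\ (\forall\alpha\in a_\zeta)\quad c(\xi,\alpha)=\varepsilon.$$

*Proof.* A *task* is a pair $(\langle M_n:n<\theta\rangle,\varepsilon)$, where $\varepsilon<\kappa$ and the $M_n\subseteq\kappa^{<\omega}$ are pairwise disjoint, with sizes bounded by a cardinal less than θ. There are κ tasks. Give them distinct indices below κ, each index exceeding all ordinals in the sequences of its task.

There is $f:\kappa^{<\omega}\to\kappa$ such that, for each task and each finite sequence $t$ with $\max t$ at least its index, $f$ is constantly ε on some set $M_n{}^\frown t$. To construct it, fix $y<\kappa$. There are at most θ requirements with $\max t=y$, and they concern only sequences with maximum $y$. Assign them distinct steps $\iota<\theta$ so that the sets $M_n$ treated at step ι have size at most $|\iota|$. Before any step, fewer than θ values have been fixed. So one of the disjoint sets $M_n{}^\frown t$ is untouched, and we give it the value ε.

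Choose $k:\lambda\to\kappa$ with every fibre stationary in $S$. Let $v(\xi,\alpha)$ list the $k$-values along the walk from α to ξ, including α and omitting ξ. Put $c(\xi,\alpha)=f(v(\xi,\alpha))$.

Let the sets $a_\zeta$ and ε be given. For each $i<\kappa$, Fodor's lemma gives $\gamma_i$ and a stationary $S_i\subseteq S\cap k^{-1}\{i\}$ such that, for $\zeta\in S_i$, all walks from $a_\zeta$ to $(\gamma_i,\zeta)$ factor through ζ.

Let $\beta\in S$ exceed all the $\gamma_i$. If $\zeta\in S_i$ exceeds β, then $i$ occurs in $v(\beta,\alpha)$ for every $\alpha\in a_\zeta$. Choose θ values of $i$ recursively, each larger than all entries of the sequences already obtained. This gives $\zeta_{\beta,n}>\beta$, for $n<\theta$, such that the sets
$$M_{\beta,n}=\{v(\beta,\alpha):\alpha\in a_{\zeta_{\beta,n}}\}$$
are pairwise disjoint.

By Fodor's lemma and $\kappa^\theta=\kappa$, there are a stationary $T\subseteq S$ and $\gamma'<\lambda$ with two properties. First, $M_{\beta,n}=M_n$ does not depend on $\beta\in T$. Second, for $\beta\in T$, all walks from the sets $a_{\zeta_{\beta,n}}$ to $(\gamma',\beta)$ factor through β.

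Let $y$ be the index of the task $(\langle M_n\rangle,\varepsilon)$. For $\delta\in S\cap k^{-1}\{y\}$, choose $\beta(\delta)\in T$ above δ. By Fodor's lemma there is $\gamma\ge\gamma'$ such that, for unboundedly many such δ, all walks from $\beta(\delta)$ to $(\gamma,\delta)$ factor through δ.

For such δ and $\xi\in(\gamma,\delta)$, the sequence $t=v(\xi,\beta(\delta))$ contains $y$, and
$$\{v(\xi,\alpha):\alpha\in a_{\zeta_{\beta(\delta),n}}\}=M_n{}^\frown t.$$
Thus $Z=\{\zeta_{\beta(\delta),n}:n<\theta\}$ works for δ and for every smaller ordinal. ∎

**The order.** Choose distinct $r_\xi\in{}^\kappa2$ for $\xi<\lambda$. Let $t_\nu(\alpha)$ be the isomorphism type of the well-ordered set $F_\nu(\alpha)$, equipped with the values of $\varrho$ and $c$ on pairs and the values $r_\xi(\nu)$ on points. Fix a linear order $\prec$ on these types.

Call $\langle t_\iota(\alpha):\iota<\nu\rangle$, for $\nu<\kappa$, a *node*. There are at most κ nodes. Enumerate all sets of fewer than θ nodes as $U_\varepsilon$, $\varepsilon<\kappa$.

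Put $F_{<\nu}(\alpha)=\{\alpha\}\cup\bigcup_{\iota<\nu}F_\iota(\alpha)$. By (3), the type $t_\nu(\alpha)$ and the sequence $\langle t_\nu(\xi):\xi\in F_{<\nu}(\alpha)\rangle$ determine each other.

Given $\alpha\ne\beta$, let $\nu=\Delta(\alpha,\beta)$ be least with $t_\nu(\alpha)\ne t_\nu(\beta)$. The isomorphisms at earlier levels cohere, because they preserve $\varrho$ and the top point. They give an order isomorphism $\pi:F_{<\nu}(\alpha)\to F_{<\nu}(\beta)$ preserving $c$. Let ξ be least with $t_\nu(\xi)\ne t_\nu(\pi\xi)$.

If the common node of length ν extends a member of $U_{c(\xi,\alpha)}$, order α and β as $\prec$ orders $t_\nu(\xi)$ and $t_\nu(\pi\xi)$. Otherwise order them oppositely. Here $c(\alpha,\alpha)=0$. The common node determines the orientation at every position, so this is a lexicographic linear order.

**Entangledness.** For infinite θ, it suffices to realize the required pattern with two distinct indices in either order [S1, Proposition 1.2(7)].

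Let $\alpha^\eta_\zeta$, for $\eta<n<\theta$ and $\zeta<\lambda$, be distinct, and let $u\subseteq n$. After thinning and reindexing, $\alpha^\eta_\zeta>\zeta$, and for some $j<\kappa$ the nodes of length $j$ of the $\alpha^\eta_\zeta$ are distinct nodes $s^\eta$ independent of ζ. Choose ε with $U_\varepsilon=\{s^\eta:\eta\in u\}$. Put $a_\zeta=\{\alpha^\eta_\zeta:\eta<n\}$, and take γ from Lemma 7.1.

Applying that lemma ω times, we find above any bound a nonempty union $M$ of at most θ of the sets $a_\zeta$ such that:

(†) If $\alpha\in M$ and $\gamma<\xi\le\alpha$, then some $a_\zeta\subseteq M$ lies above α and has $c(\xi,\cdot)$ constantly ε.

Choose λ successive such sets above γ. For each, choose $\nu_0\in[j,\kappa)$ bounding $\varrho$ on $M\cup\{\gamma\}$. Since $\kappa^\theta=\kappa$, two of them, $M$ and $M'$, have the same $\nu_0$ and admit an order isomorphism $\alpha\mapsto\alpha'$ that preserves the enumerated tuples and all types $t_\nu$ with $\nu\le\nu_0$.

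Choose $\alpha_*\in M$ minimizing $\nu=\Delta(\alpha_*,\alpha_*')$. Then $\nu>\nu_0$. Let ξ and $\pi\xi$ be the points at which $\alpha_*$ and $\alpha_*'$ are compared. By (3), $F_{<\nu}(\gamma)$ is an initial segment of both $F_{<\nu}(\alpha_*)$ and $F_{<\nu}(\alpha_*')$. Hence $\xi>\gamma$.

Let $\alpha\in M$ exceed $\alpha_*$. Then $F_{<\nu}(\alpha_*)$ is an initial segment of $F_{<\nu}(\alpha)$, and likewise for the primed points. By minimality, α and $\alpha'$ have the same node of length ν. They are therefore compared at level ν, at the same points ξ and $\pi\xi$.

Use (†) to choose $a_\zeta\subseteq M$ above $\alpha_*$ on which $c(\xi,\cdot)$ is constantly ε. Every coordinate of this tuple is compared with its copy in $M'$ using the same two types. The orientation is $\prec$ exactly for $\eta\in u$. So the two tuples, taken in one order or the other, realize $u$. ∎
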